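\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\title[Cartier index and T-singularities]{Growth of the Cartier index of stable surfaces with T-singularities and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study normal projective surfaces with ample canonical divisor and only T-singularities, and ask how large their Cartier index can be when $K^2\le v$. For one singular point, the known bounds are exponential in $v$. We show that with arbitrarily many singular points the largest index is $\exp(v^{2+o(1)})$. The largest total length of the singularities is $v^{2+o(1)}$, and the largest index of a single point is $\exp(v^{1+o(1)})$. The main step is the construction of a chain of $v^{1-o(1)}$ rational curves on a surface of volume at most $v$, which is then converted into Wahl singularities with indices given by a linear recurrence. As an application, we get symplectic 4-manifolds with $[\omega]=K$ containing disjoint rational homology balls of nearly quadratic total length.
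\end{abstract}

\maketitle

\section{Introduction}

Stable surfaces compactify the moduli space of surfaces of general type \cite{KSB}. Their singularities have been examined from several directions, for instance through deformation theory e.g. \cite{KSB,Chr,Ste,BC}, K\"ahler-Einstein metrics e.g. \cite{Kob,KNS}, and symplectic topology e.g. \cite{Sym,ES}. The quotient singularities which admit a $\mathbb{Q}$-Gorenstein smoothing are the T-singularities.

By Alexeev's boundedness theorem \cite{Ale} (see also \cite{AM}), only finitely many singularities occur once $K^2$ is fixed. Making this finiteness quantitative is a problem of Koll\'ar, see the introduction of \cite{RU}. Lee \cite{Lee} gave a bound of degree four in $K^2$ for the length of a Wahl singularity. Rana-Urz\'ua \cite{RU} found the optimal bounds, which are linear, for non-rational surfaces with one T-singularity. Evans-Smith \cite{ES} independently proved a linear bound when $p_g>0$. These results bound the index of one point exponentially in $K^2$. Figueroa-Rana-Urz\'ua \cite{FRU} treated non-rational surfaces with many T-singularities. Their estimate contains an additional term coming from the configuration of curves joining the singular points, and they worked out the case of two points in detail.

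We shall first construct surfaces with very many T-singularities of large index. We then deduce the growth exponents of the Cartier index and of the total length, with no restriction on the number of singular points.

A \emph{T-singularity} is a Du Val singularity or a cyclic quotient singularity
\[
\frac{1}{\delta n^2}(1,\delta na-1),\qquad \delta\ge1,\quad n\ge 2,\quad \gcd(n,a)=1 .
\]
In the second case we say that it has \emph{type} $(\delta,n)$, and we call it a \emph{Wahl singularity} if $\delta=1$. Its index is $n$. If its minimal resolution has $\ell$ exceptional curves, we call $h=\ell-\delta+1$ its \emph{length}. For Du Val points we put $n=1$ and $h=0$.

A \emph{T-surface} is a normal complex projective surface $X$ with only T-singularities and with $K_X$ ample. We set
\[
I(X)=\lcm_P n_P,\qquad N(X)=\max_P n_P,\qquad \Lambda(X)=\sum_P h_P .
\]
Thus $I(X)$ is the Cartier index of $K_X$. Let $I(v)$, $N(v)$, $\Lambda(v)$ be the maxima of these numbers over all T-surfaces with $K_X^2\le v$.

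Our construction is the following.

\begin{thm}\label{construction}
Let $r,q\ge2$ be integers. Put
\[
M=q^r,\qquad d=rq,\qquad \kappa=(r+1)d-2,
\]
and define $V_0=V_1=1$, $V_{i+1}=\kappa V_i+V_{i-1}$. Then there is a T-surface $X$ with
\[
9<K_X^2\le 3(r+1)^3(r+2)!\,d^{\,r+3}
\]
whose singularities which are not Du Val are exactly:
\begin{itemize}
\item[(1)] Wahl singularities of indices $V_2,V_3,\dots,V_{2M-2}$ and $V_{2M}-V_{2M-1}$;
\item[(2)] one singularity of type $(3,V_{2M-1})$.
\end{itemize}
\end{thm}

This leads to the main result.

\begin{thm}\label{growth}
There is an absolute constant $C$ such that, with
\[
E(v)=\exp\big(C\sqrt{\log v\,\log\log v}\,\big),
\]
for all sufficiently large $v$ we have
\[
\frac{v^2}{E(v)}\le \log I(v)\le \Lambda(v)\le Cv^2,
\qquad
\frac{v}{E(v)}\le \log N(v)\le Cv .
\]
In particular,
\[
\lim_{v\to\infty}\frac{\log\log I(v)}{\log v}
=\lim_{v\to\infty}\frac{\log\Lambda(v)}{\log v}=2,
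\qquad
\lim_{v\to\infty}\frac{\log\log N(v)}{\log v}=1 .
\]
\end{thm}

Some comments on this theorem are in order.

Firstly, the linear bound on the length of one singularity does not extend to the total length. Likewise, the Cartier index of T-surfaces admits no bound of the form $\exp(C(K^2)^{2-\varepsilon})$ with $\varepsilon>0$.

Secondly, the new content lies in the lower bounds. The upper bounds are obtained by combining the theorem of Evans-Smith with Noether's formula, the orbifold Bogomolov-Miyaoka-Yau inequality and effective birationality.

Thirdly, every T-surface carries a K\"ahler-Einstein orbifold metric with $Ric=-g$ \cite{Kob}, whose volume is a fixed multiple of $K_X^2$. So Theorem \ref{growth} also describes how the indices of the orbifold points of these metrics can grow with the volume.

We also obtain a statement in symplectic topology. Let $B_{n,a}$ be the Milnor fibre of the $\mathbb{Q}$-Gorenstein smoothing of $\frac1{n^2}(1,na-1)$. It is a rational homology ball, and its length is by definition that of the singularity.

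\begin{thm}\label{symplectic}
For every sufficiently large $v$ there is a closed symplectic 4-manifold $(W,\omega)$ with $[\omega]=K_W$, $b^+(W)>1$ and $K_W^2\le v$, which contains pairwise disjoint symplectically embedded balls $B_{n_i,a_i}$ of total length at least $v^2/E(v)$.
\end{thm}

\begin{rem}
Theorem \ref{growth} determines the exponents, but leaves a factor $E(v)=v^{o(1)}$ between the two bounds. As in \cite{RU,FRU}, our surfaces are not required to be globally smoothable, and we do not prove that the examples are.
\end{rem}

\begin{que}
Can the factor $E(v)$ be replaced by a constant? Are the exponents the same for T-surfaces which admit a global $\mathbb{Q}$-Gorenstein smoothing?
\end{que}

We now explain how Theorem \ref{construction} is proved. The first difficulty is to place a chain of rational curves on a surface whose volume is hardly larger than the length of the chain. We thread a chain of lines through a grid in $(\PP^1)^{r+2}$. The grid structure makes the ideal of the chain generated in low degree, so the chain lies on a smooth complete intersection of small volume.

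The second difficulty is to convert this chain into T-singularities. A base change inserts strings of $(-2)$-curves between the lines. The resulting chain admits a P-resolution whose indices are the numbers $V_i$. P-resolutions were introduced in \cite{KSB}, and those of cyclic quotient singularities were described by Christophersen and Stevens \cite{Chr,Ste}, see also \cite{BC}. We use their toric point of view, but we write down the required lattice polygon and check it directly.

\medskip
\noindent\textbf{Notation.} We work over $\CC$. The letter $C$ without a subscript stands for a positive absolute constant, not always the same one. A \emph{chain} is a sequence of smooth rational curves in which consecutive members meet transversally in one point and all other pairs are disjoint.

In Section \ref{applications} we deduce Theorems \ref{growth} and \ref{symplectic} from Theorem \ref{construction}. Section \ref{preliminaries} collects the known results which we use. Section \ref{mainproof} contains the proof of Theorem \ref{construction}.

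\section{Arithmetic and symplectic applications}\label{applications}

Only the statement of Theorem \ref{construction} and the facts recalled in Section \ref{preliminaries} are needed here.

\subsection{The least common multiple of the indices}

The following lemma adapts the usual argument for least common multiples of arithmetic progressions and Lucas sequences.

\begin{lem}\label{lcm}
Let $\kappa\ge2$, $M\ge4$, and let $V_i$ be as in Theorem \ref{construction}. Then
\[
L:=\lcm(V_2,\dots,V_{2M-1})\ge \kappa^{M^2/4}.
\]
\end{lem}

\begin{proof}
Let $U_0=0$, $U_1=1$, $U_{t+1}=\kappa U_t+U_{t-1}$. By induction,
\[
V_{i+t}=U_tV_{i+1}+U_{t-1}V_i\qquad(t\ge1).
\]
Since $V_i$ and $V_{i+1}$ are coprime, $\gcd(V_i,V_{i+t})$ divides $U_t$.

Put $g=\lfloor M/2\rfloor$ and $J=\{2M-1-g,\dots,2M-1\}$. Fix a prime, and choose $i_0\in J$ such that $V_{i_0}$ has the largest valuation at this prime. For any other $i\in J$, the valuation of $V_i$ is at most that of $U_{|i-i_0|}$. Each value of $|i-i_0|$ occurs at most twice. Hence
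\[
\prod_{i\in J}V_i\quad\text{divides}\quad L\cdot(U_1\cdots U_g)^2 .
\]
We have $V_i\ge\kappa^{i-1}$ and $U_t\le(\kappa+1)^{t-1}\le\kappa^{2(t-1)}$. Therefore
\[
\log_\kappa L\ge (g+1)(2M-2-g)-2g(g-1)\ge (g+1)(2M-3g)\ge \frac{M^2}{4}.\qedhere
\]
\end{proof}

\subsection{Symplectic smoothing of T-surfaces}

The next lemma is the standard replacement of singular points by their Milnor fibres, compare \cite{Sym}. It does not need an algebraic smoothing of $X$.

\begin{lem}\label{smoothing}
For every T-surface $X$ there is a closed symplectic 4-manifold $(W,\omega)$ with
\[
[\omega]=K_W\in H^2(W;\RR),\qquad K_W^2=K_X^2,\qquad b^+(W)\ge 2p_g(X)+1 .
\]
It contains pairwise disjoint symplectic copies of the balls $B_{n_P,a_P}$, where $P$ runs over the points of $X$ with $n_P\ge2$.
\end{lem}

\begin{proof}
Choose an orbifold K\"ahler form in the ample class $K_X$. By the equivariant Darboux theorem, it is standard near each singular point $P$. Remove a small standard neighborhood of each $P$, and call the complement $X^\circ$.

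Let $F_P$ be the Milnor fibre of a $\mathbb{Q}$-Gorenstein smoothing of $P$. It is an exact symplectic filling of the link with its standard contact structure. After scaling it down and inserting a piece of the symplectization, we can glue it to $X^\circ$. This defines $(W,\omega)$.

For $P$ of type $(\delta,n)$ we may take as $F_P$ the intersection of a ball with
\[
\{xy=(z^n-c_1)\cdots(z^n-c_\delta)\}\subset\CC^3/\tfrac1n(1,-1,a),
\]
where the $c_i$ are small, distinct and nonzero. For $c_1=0$ this surface has the Wahl singularity $\frac1{n^2}(1,na-1)$ at the origin. So $F_P$ contains $B_{n,a}$ when $|c_1|$ is small enough. The $n$-fold cover of $F_P$ is a hypersurface, so $K_{F_P}$ is torsion. For Du Val points $K_{F_P}$ is trivial.

The links are rational homology spheres. Hence the restriction map
\[
H^2(W;\RR)\longrightarrow H^2(X^\circ;\RR)\oplus\bigoplus_P H^2(F_P;\RR)
\]
is injective. Let $c\colon W\to X$ collapse the $F_P$. The three classes $[\omega]$, $K_W$ and $c^*K_X$ agree on $X^\circ$ and vanish on each $F_P$, so they are equal. Finally, $c$ has degree one, which gives $K_W^2=K_X^2$ and $b^+(W)\ge b^+(X)=2p_g(X)+1$.
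\end{proof}

\subsection{Proofs of Theorem \ref{growth} and Theorem \ref{symplectic}}

\begin{proof}[\textbf{Proof of Theorem \ref{growth}}]
Firstly, by \eqref{indexlength} every T-surface satisfies
\begin{equation}\label{ILambda}
\log I(X)\le\sum_P\log n_P\le\Lambda(X).
\end{equation}

Secondly, we prove the upper bounds. Let $X$ be a T-surface with $K_X^2\le v$. By Theorem \ref{noether}, $K_X^2$ is a positive integer. The T-surfaces with $K_X^2\le9$ form a bounded family by \cite{Ale}, so $\Lambda$ is bounded on them. We may therefore assume $K_X^2>9$.

Theorem \ref{noether} gives
\[
0<K_X^2\le 3e_{orb}(X)\le 3e(X)\le 3\big(12\chi(\OO_X)-K_X^2\big).
\]
Hence $\chi(\OO_X)\ge K_X^2/9>1$ and $p_g(X)>0$. Each singular point contributes at least $1/2$ to $e(X)-e_{orb}(X)$, so
\[
\#\operatorname{Sing}X\le 2e(X)\le 24\chi(\OO_X)\le 24(1+p_g(X)).
\]
Let $m_0$ be the constant of Theorem \ref{birational}. The image of $X$ under $|m_0K_X|$ is a nondegenerate surface of degree at most $m_0^2K_X^2$. Since a nondegenerate surface in $\PP^k$ has degree at least $k-1$, we get
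\[
p_g(X)\le h^0(m_0K_X)\le m_0^2v+2 .
\]
Thus $X$ has at most $Cv$ singular points. By Lemma \ref{smoothing} and Theorem \ref{evanssmith}, each of them has $h_P\le4v+7$. This gives $\Lambda(X)\le Cv^2$, and \eqref{indexlength} gives $\log N(X)\le Cv$.

Thirdly, we prove the lower bounds. The bound for $K_X^2$ in Theorem \ref{construction} equals $c_rq^{r+3}$, where
\[
c_r=3(r+1)^3(r+2)!\,r^{r+3},\qquad \log c_r\le Cr\log r .
\]
For large $v$ take
\[
r=\Big\lfloor\sqrt{\log v/\log\log v}\Big\rfloor,\qquad q=\big\lfloor (v/c_r)^{1/(r+3)}\big\rfloor .
\]
Then $r,q\ge2$, and the surface $X$ of Theorem \ref{construction} has $K_X^2\le v$. Moreover,
\[
\log M=r\log q\ge \log v-\frac{3\log v}{r+3}-\log c_r-r\log2
\ge \log v-C\sqrt{\log v\,\log\log v}.
\]
By Lemma \ref{lcm}, $\log I(X)\ge M^2/4$. Also $\log N(X)\ge\log V_{2M-1}\ge M$. After enlarging $C$, these are the required bounds.
\end{proof}

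\begin{proof}[\textbf{Proof of Theorem \ref{symplectic}}]
Apply Lemma \ref{smoothing} to the surface $X$ just chosen. Since $K_X^2>9$, we have $p_g(X)>0$ and so $b^+(W)>1$. The total length of the balls is $\Lambda(X)$, which is at least $v^2/E(v)$ by \eqref{ILambda}.
\end{proof}

\section{Some preliminaries on T-singularities and stable surfaces}\label{preliminaries}

\subsection{T-singularities}

By \cite[Proposition 3.11]{KSB}, the resolution chains of the singularities of type $(\delta,n)$ are generated by two operations, starting from $[4]$ if $\delta=1$ and from $[3,2,\dots,2,3]$ if $\delta\ge2$. The initial chains have $n=2$ and $h=1$. Each operation raises $h$ by one and at most doubles $n$, and its effect on $(n,a)$ does not depend on $\delta$. Hence $h$ is the length of the Wahl singularity with the same $(n,a)$, and
\begin{equation}\label{indexlength}
n\le 2^h .
\end{equation}

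We use the following well known toric description.

\begin{lem}\label{toric}
Let $u,f\in\ZZ^2$ be primitive with $n=\det(u,f)\ge2$, and let $u'=u+\delta nf$ with $\delta\ge1$. Then $u'$ is primitive, and the cone spanned by $u$ and $u'$ defines a T-singularity of type $(\delta,n)$.
\end{lem}

\begin{proof}
Choose $g\in\ZZ^2$ with $\det(u,g)=1$. Then $f=ng-au$ with $\gcd(n,a)=1$. Hence $u'=\delta n^2g-(\delta na-1)u$. This vector is primitive, and the cone has type $\frac1{\delta n^2}(1,\delta na-1)$.
\end{proof}

\subsection{Global results}

For a surface $X$ with quotient singularities, let $e(X)$ be its topological Euler number and $G_P$ the local fundamental group at $P$. Put $e_{orb}(X)=e(X)-\sum_P(1-|G_P|^{-1})$.

\begin{thm}[{\cite[Proposition 2.6]{HP}, \cite{KNS,Lan}}]\label{noether}
Let $X$ be a T-surface, and let $\mu_P\ge0$ be the Milnor number of a $\mathbb{Q}$-Gorenstein smoothing of $P$. Then
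\[
K_X^2+e(X)+\sum_P\mu_P=12\chi(\OO_X),\qquad K_X^2\le3e_{orb}(X).
\]
\end{thm}

\begin{thm}[{\cite{Ale}, \cite[Theorem 1.3]{HMX}}]\label{birational}
There is a positive integer $m_0$ such that $|m_0K_X|$ defines a birational map for every projective log canonical surface $X$ with $K_X$ ample.
\end{thm}

\begin{thm}[\cite{ES}]\label{evanssmith}
Let $(W,\omega)$ be a closed symplectic 4-manifold with $b^+(W)>1$ and $[\omega]=K_W$. If a ball $B_{n,a}$ of length $h$ embeds symplectically in $W$, then $h\le4K_W^2+7$.
\end{thm}

\section{Stable surfaces with long chains of T-singularities}\label{mainproof}

This section is devoted to Theorem \ref{construction}. The auxiliary statements are given at the places where they are needed. We keep the notation of that theorem, and put $p=\kappa+1$.

\bigskip
\noindent\textbf{Step I: A long chain of lines in a grid}
\medskip

Let $A=(\PP^1)^{r+2}$, with coordinates $(y,z,x_1,\dots,x_r)$, and let $H=\OO_A(1,\dots,1)$. Put $T=\{0,1,\dots,d-1\}\subset\PP^1$. A \emph{grid line} is a curve in $A$ obtained by giving all coordinates but one fixed values in $T$.

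\begin{lem}\label{snake}
There is a chain $\Gamma$ of $4M-5$ grid lines, and $\mathcal{I}_\Gamma\otimes\OO_A(dH)$ is globally generated.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_M$ be a Hamiltonian path in the grid graph $\{0,\dots,q-1\}^r$. Such a path is obtained inductively, by running through consecutive layers in opposite directions. Suppose that the edge $\varepsilon_i=a_ia_{i+1}$ changes the $j$-th coordinate between the values $c$ and $c+1$. Give it the label $\lambda_i=(j-1)q+c\in T$, and let $R_i\subset(\PP^1)^r$ be the coordinate line containing it.

The label determines $j$ and $c$. So we have:
\begin{itemize}
\item[$(*)$] if $\lambda_i=\lambda_k$ and $R_i\cap R_k\neq\emptyset$, then $i=k$.
\end{itemize}
Indeed, $R_i$ and $R_k$ are then parallel, hence equal, and the two edges coincide.

Write $x=(x_1,\dots,x_r)$, and define the grid lines
\[
\begin{aligned}
A_i^-&=\{y=\lambda_i,\ x=a_i\},& A_i^+&=\{y=\lambda_i,\ x=a_{i+1}\}&&(1\le i\le M-1),\\
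B_i&=\{y=\lambda_i,\ z=1,\ x\in R_i\}&&&&(1\le i\le M-1),\\
O_i&=\{z=0,\ x=a_i\}&&&&(2\le i\le M-1).
\end{aligned}
\]
We order them as
\[
A_1^-,\ B_1,\ A_1^+,\ O_2,\ A_2^-,\ B_2,\ A_2^+,\ O_3,\ \dots,\ A_{M-1}^+ .
\]
Consecutive lines have different directions and meet in one point. By $(*)$, two lines among the $A_i^\pm$ and $B_i$ can meet only if they carry the same subscript. The lines $A_i^-$ and $A_i^+$ are disjoint. The line $O_i$ meets no $B_k$, because of the coordinate $z$. Among the remaining lines it meets only those with $x=a_i$, namely $A_{i-1}^+$ and $A_i^-$. So the lines form a chain $\Gamma$.

For the second assertion, let $s_{j,c}$ be a linear form on the $j$-th factor of $A$ vanishing at $c\in T$. Given a point $\xi=(\xi_j)\in A$, put
\[
F_\xi=\prod_j\ \prod_{c\in T\setminus\{\xi_j\}}s_{j,c}.
\]
This form is nonzero at $\xi$, and it vanishes on every grid line which does not pass through $\xi$.

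The lines of $\Gamma$ through $\xi$, if any, are coordinate axes. The ideal of their union is generated at $\xi$ by squarefree monomials in the forms $s_{j,\xi_j}$ with $\xi_j\in T$. (If there is no such line, we take the monomial $1$.) The product of $F_\xi$ with any of these monomials vanishes on $\Gamma$ and has degree at most $d$ on each factor. Multiplying by forms which are nonzero at $\xi$, we obtain sections of $\mathcal{I}_\Gamma(dH)$ which generate it at $\xi$.
\end{proof}

\bigskip
\noindent\textbf{Step II: A minimal surface containing the chain}
\medskip

\begin{lem}\label{surface}
There is a smooth minimal surface $Y_0$ of general type containing a chain
\[
L_1,\ \underbrace{(-2),\dots,(-2)}_{p-1},\ L_2,\ \underbrace{(-2),\dots,(-2)}_{p-1},\ \dots,\ L_{4M-5},
\qquad L_j^2=-(\kappa+2).
\]
It satisfies $K_{Y_0}^2>9$, and every subchain $\Theta$ satisfies
\[
\vol(K_{Y_0}+\Theta)\le3(r+1)^3(r+2)!\,d^{\,r+3}.
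\]
\end{lem}

\begin{proof}
Let $S\subset A$ be the common zero locus of $r$ general sections of $\mathcal{I}_\Gamma(dH)$. We claim that $S$ is a smooth surface.

Away from $\Gamma$ this is Bertini's theorem. At a smooth point of $\Gamma$, the differentials of the sections of $\mathcal{I}_\Gamma(dH)$ span the conormal space, which has dimension $r+1$. Linear dependence of $r$ vectors in this space is a condition of codimension two. So for general sections it occurs at no smooth point of the curve $\Gamma$. At each of the finitely many nodes the differentials span a space of dimension $r$, and $r$ general ones are independent. This proves the claim.

As a complete intersection of ample divisors, $S$ is connected. We have
\[
K_S=(rd-2)H|_S,\qquad (H|_S)^2=(r+2)!\,d^{\,r}.
\]

By Lemma \ref{snake}, $\OO_S(dH-\Gamma)$ is globally generated. So there is a section $\sigma$ of $\OO_S(dH)$ whose divisor has simple normal crossings and contains $\Gamma$. Let $\tau$ be a general section of $\OO_S(dH)$. Its divisor is smooth, and meets that of $\sigma$ transversally at smooth points. Define
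\[
S'=\{\sigma+t^p\tau=0\}\subset S\times\PP^1,
\]
where $t$ is the affine coordinate on $\PP^1$.

At a singular point of $S'$ with $t\ne0,\infty$ we would have $\sigma=\tau=0$ and $d\sigma+t^pd\tau=0$, contrary to transversality. Over $t=\infty$ the surface is smooth, because the divisor of $\tau$ is smooth. Over $t=0$ the singular points are the nodes of $\{\sigma=0\}$. There $\tau\neq0$, and $S'$ has a local equation $\xi\eta=t^p$, that is, an $A_{p-1}$ singularity. Being an ample hypersurface, $S'$ is connected.

Let $F=S\times\{0\}$. By adjunction,
\[
K_{S'}=\big(\kappa H+(p-2)F\big)|_{S'},
\]
which is ample. Hence the minimal resolution $Y_0$ of $S'$ is a minimal surface of general type. We have $K_{Y_0}^2\ge\kappa^2p>9$.

Let $L_j$ be the strict transforms of the components of $\Gamma\times\{0\}$. Then $K_{Y_0}\cdot L_j=\kappa$, so $L_j^2=-(\kappa+2)$. Over a node of $\Gamma$, the two lines meet the opposite ends of the $A_{p-1}$ string. This gives the chain.

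The chain is contained in the pull-back of $F$. Therefore
\[
\begin{aligned}
\vol(K_{Y_0}+\Theta)&\le\big(\kappa H+(p-1)F\big)^2\cdot(dH+pF)\\
&=\kappa^2(\kappa+1+2d)\,(r+2)!\,d^{\,r}\le 3\kappa^3(r+2)!\,d^{\,r}.
\end{aligned}
\]
Since $\kappa\le(r+1)d$, the lemma follows.
\end{proof}

\bigskip
\noindent\textbf{Step III: From lattice polygons to T-surfaces}
\medskip

Let $Y_0$ be a smooth minimal surface of general type, and let $\Theta=C_0+\dots+C_{s+1}$ be a chain on $Y_0$, with $s\ge1$. Choose $\rho_0,\dots,\rho_{s+1}\in\ZZ^2$ with
\[
\det(\rho_i,\rho_{i+1})=1\quad(0\le i\le s),\qquad
\rho_{i-1}+\rho_{i+1}=-(C_i^2)\,\rho_i\quad(1\le i\le s).
\]
Since $C_i^2\le-2$, these vectors subdivide a strictly convex cone $\Sigma$ spanned by $\rho_0$ and $\rho_{s+1}$.

\begin{prop}\label{polygon}
Suppose that $u_0=\rho_0,\ u_1,\ \dots,\ u_m=\rho_{s+1}$ satisfy
\[
u_k=u_{k-1}+\delta_kn_kf_k,\qquad n_k=\det(u_{k-1},f_k)\ge2,
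\]
where the $f_k\in\ZZ^2$ are primitive and the $\delta_k$ are positive integers. Put $l_k=\det(\,\cdot\,,f_k)/n_k$, and assume:
\begin{itemize}
\item[(a)] $\det(f_k,f_{k'})<0$ whenever $k<k'$;
\item[(b)] for each $0\le i\le s$ there is a $k$ such that $l_k\le1$ at both $\rho_i$ and $\rho_{i+1}$, with equality possible only at $\rho_0$ or $\rho_{s+1}$.
\end{itemize}
Then there is a T-surface $X$ with
\[
K_{Y_0}^2\le K_X^2\le\vol(K_{Y_0}+\Theta),
\]
whose singularities which are not Du Val have exactly the types $(\delta_k,n_k)$, $1\le k\le m$.
\end{prop}

\begin{proof}
The $u_k$ are primitive by Lemma \ref{toric}. We have $l_k(u_{k-1})=l_k(u_k)=1$. By (a), $l_k(u_j)>1$ for all other $j$. In particular, the $u_j$ lie in one open half-plane. Since $\det(u_{k-1},u_k)>0$, the cones $\Sigma_k$ spanned by $u_{k-1}$ and $u_k$ subdivide $\Sigma$.

Let $\alpha=\min_k l_k$. On $\Sigma_k$ we have $\alpha=l_k\ge0$, and on $\Sigma\setminus\Sigma_k$ we have $\alpha<l_k$. Let $\alpha_0$ be the function on $\Sigma$ which is linear between consecutive $\rho_i$ and equals $1$ at each of them. By (b),
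\begin{equation}\label{strict}
\alpha<\alpha_0\quad\text{in the interior of }\Sigma .
\end{equation}

Blowing up a node of the chain corresponds to inserting the sum of two consecutive vectors. After finitely many such blow-ups $\pi\colon Y\to Y_0$, all the $u_k$ occur among the vectors. The reduced total transform of $\Theta$ is a chain of curves $C_\rho$ indexed by the resulting vectors $\rho$. If $\rho$ is \emph{interior}, that is, different from $\rho_0$ and $\rho_{s+1}$, then its two neighbors satisfy $\rho'+\rho''=-(C_\rho^2)\rho$. We also have
\[
K_Y+\sum_\rho C_\rho=\pi^*(K_{Y_0}+\Theta),\qquad
K_Y=\pi^*K_{Y_0}+\sum_\rho(\alpha_0(\rho)-1)C_\rho .
\]
Define
\[
D=K_Y+\sum_\rho(1-\alpha(\rho))C_\rho=\pi^*K_{Y_0}+\Delta,\qquad
\Delta=\sum_\rho(\alpha_0(\rho)-\alpha(\rho))C_\rho .
\]
By \eqref{strict}, $\Delta$ is effective, and its support is the union of the interior curves $C_\rho$. Since $\alpha\ge0$, we get
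\begin{equation}\label{sandwich}
\pi^*K_{Y_0}\le D\le\pi^*(K_{Y_0}+\Theta).
\end{equation}

Firstly, consider an interior curve $C_\rho$, and put $b=-C_\rho^2$. By adjunction,
\[
D\cdot C_\rho=b\,\alpha(\rho)-\alpha(\rho')-\alpha(\rho'').
\]
If $\rho$ lies in the interior of some $\Sigma_k$, then $\alpha=l_k$ at all three vectors, and this number is zero. If $\rho=u_k$ with $0<k<m$, then $\alpha=l_k$ at $\rho$ and at one neighbor, while $\alpha<l_k$ at the other neighbor. So the number is positive.

Secondly, consider any other irreducible curve $G\subset Y$. It is not $\pi$-exceptional, and
\[
D\cdot G=K_{Y_0}\cdot\pi(G)+\Delta\cdot G\ge0 .
\]
Equality holds only if $G$ is disjoint from all interior curves and $\pi(G)$ is a $(-2)$-curve. The curves for which it holds form ADE configurations of $(-2)$-curves on $Y$.

Thus $D$ is nef, and it is big by \eqref{sandwich}. The connected components of its null locus are the ADE configurations just found and, for each $k$, the chain of curves $C_\rho$ with $\rho$ in the interior of $\Sigma_k$. The $k$-th chain has the same self-intersection numbers as a toric resolution of $\Sigma_k$. It therefore contracts to the cyclic quotient singularity defined by $\Sigma_k$ \cite[Chapter III, Section 5]{BHPV}. This singularity has type $(\delta_k,n_k)$ by Lemma \ref{toric}.

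All these singularities are rational. So by \cite{Art} the null locus is contracted by a morphism $\phi\colon Y\to X$ onto a normal projective surface. As $\alpha(u_k)=1$, we have $\phi_*D=K_X$. Since $D$ has degree zero on the contracted curves, $D=\phi^*K_X$. Now $K_X^2>0$, and $K_X$ is positive on every curve, so it is ample by the Nakai-Moishezon criterion. Finally $K_X^2=\vol(D)$, and \eqref{sandwich} gives the two bounds.
\end{proof}

\bigskip
\noindent\textbf{Step IV: The polygon}
\medskip

\begin{proof}[\textbf{Proof of Theorem \ref{construction}}]
Take $Y_0$ from Lemma \ref{surface}. Since $M\ge4$, we have $4M-5\ge2M+1$. Let $\Theta$ be the subchain which starts at $L_1$ and ends at the $(-2)$-curve immediately after $L_{2M}$.

Choose $w_1,e_1\in\ZZ^2$ with $\det(w_1,e_1)=1$, and define
\begin{equation}\label{recursion}
w_{j+1}=w_j+pe_j,\qquad e_{j+1}=e_j+\kappa w_{j+1}.
\end{equation}
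Then $\det(w_j,e_j)=\det(w_{j+1},e_j)=1$. The vectors $\rho_i$ attached to $\Theta$ are, in order,
\[
w_j+ie_j\quad(1\le j\le2M-1,\ 0\le i\le p-1),\qquad w_{2M},\qquad w_{2M}+e_{2M}.
\]
Indeed, for $j\ge2$ the neighbors $w_j-e_{j-1}$ and $w_j+e_j$ of $w_j$ add up to $(\kappa+2)w_j$. The neighbors of $w_j+ie_j$, for $0<i<p$, add up to twice this vector.

We build the polygon in three parts. All the identities below follow from \eqref{recursion}, from $p=\kappa+1$, and from the recurrence for the $V_i$.

\medskip
\emph{The ascending part.} For $2\le j\le M$ put
\[
P_j=V_{2j-1}w_j-V_{2j-2}e_j,\qquad\text{so that}\quad\det(P_j,e_j)=V_{2j-1}.
\]
Since $V_2=p$ and $V_3=\kappa V_2+1$, we have $P_2=w_2-pe_1=w_1$. For $2\le j\le M-1$,
\[
P_j+V_{2j-1}e_j=V_{2j-1}w_{j+1}-V_{2j}e_j=V_{2j+1}w_{j+1}-V_{2j}e_{j+1}=P_{j+1}.
\]
These edges have directions $e_2,\dots,e_{M-1}$ and types $(1,V_3),(1,V_5),\dots,(1,V_{2M-3})$.

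\medskip
\emph{The middle part.} The next edge has direction $e_M$ and type $(3,V_{2M-1})$. It ends at
\[
P^*=P_M+3V_{2M-1}e_M=V_{2M-1}w_{M+1}-(V_{2M}-2V_{2M-1})e_M .
\]
Let $f=e_M+w_{M+1}$. This vector is primitive, and
\[
n^*:=\det(P^*,f)=V_{2M}-V_{2M-1}\ge2 .
\]
The edge with direction $f$ and type $(1,n^*)$ ends at
\[
P^*+n^*f=V_{2M}w_{M+1}+V_{2M-1}e_M=V_{2M-2}w_{M+1}+V_{2M-1}e_{M+1}.
\]

\medskip
\emph{The descending part.} For $0\le i\le M-1$ put
\[
Q_i=V_{2i}w_{2M-i}+V_{2i+1}e_{2M-i},\qquad\text{so that}\quad\det(Q_i,e_{2M-i})=V_{2i}.
\]
The vertex just reached is $Q_{M-1}$. For $1\le i\le M-1$ and $j=2M-i$,
\[
Q_i+V_{2i}e_j=V_{2i}w_{j+1}+V_{2i-1}e_j=V_{2i-2}w_{j+1}+V_{2i-1}e_{j+1}=Q_{i-1}.
\]
These edges have directions $e_{M+1},\dots,e_{2M-1}$ and types $(1,V_{2M-2}),\dots,(1,V_4),(1,V_2)$. The last vertex is $Q_0=w_{2M}+e_{2M}$.

\medskip
So the polygon joins the first vector of $\Theta$ to the last one. Its edge directions are
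\[
e_2,\ \dots,\ e_M,\ f,\ e_{M+1},\ \dots,\ e_{2M-1}.
\]
It remains to check the two hypotheses of Proposition \ref{polygon}.

For (a), fix $k$. By \eqref{recursion} and induction on $j$, both $\det(w_j,e_k)$ and $\det(e_j,e_k)$ are positive for all $j>k$. Moreover, $\kappa f=(\kappa-1)e_M+e_{M+1}$ is a positive combination of $e_M$ and $e_{M+1}$. This proves (a).

For (b), there are three cases.
\begin{itemize}
\item[(i)] For $2\le j\le2M-1$, the linear form of the edge with direction $e_j$ is $\det(\,\cdot\,,e_j)/n$ for some $n\ge2$. It equals $1/n<1$ on the whole segment from $w_j$ to $w_{j+1}$.
\item[(ii)] On the segment from $w_1$ to $w_2$, the form $\det(\,\cdot\,,e_2)/V_3$ of the first edge decreases linearly from $1$ to $1/V_3$.
\item[(iii)] The form $\det(\,\cdot\,,e_{2M-1})/V_2$ of the last edge equals $1/V_2$ at $w_{2M}$, and equals $1$ at $w_{2M}+e_{2M}$.
\end{itemize}
Every pair of consecutive vectors $\rho_i,\rho_{i+1}$ is covered by one of these cases, so (b) holds.

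Proposition \ref{polygon} now gives a T-surface $X$ with the stated singularities, and Lemma \ref{surface} gives the bounds for $K_X^2$.
\end{proof}

\end{document}
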